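# Inequality of Severi type for subvarieties of abelian varieties with double points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth projective $n$-fold which maps birationally onto a subvariety of an abelian variety. Suppose that the non-canonical singularities of this subvariety are double points, of any type and along loci of any dimension. We prove the sharp inequality
$$\operatorname{vol}(X)\ge (n+1)!\,\chi(\omega_X).$$

## 1. Introduction

All varieties are complex, except in the proof of Lemma 3.1.

A minimal surface $S$ of maximal Albanese dimension satisfies the Severi inequality $K_S^2\ge 4\chi(\mathcal O_S)$. The extremal surfaces of general type are double covers of abelian surfaces. One therefore expects a better constant, in every dimension, when the Albanese map is birational onto its image. The earlier work is as follows.

- In 1979, M. Reid [Re, Conjecture R.3] conjectured that $K_S^2\ge 6\chi(\mathcal O_S)$ for surfaces with birational Albanese map. Special cases were proved by F. Catanese [Ca] in 1984 and by M. Mendes Lopes and R. Pardini [MP] in 2011.
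- In 2005, R. Pardini [Pa] proved the Severi inequality, using the étale covers induced by multiplication on the Albanese variety.
- In 2014 and 2015, T. Zhang [Zh] and M. A. Barja [Ba] proved that $\operatorname{vol}(X)\ge 2\,n!\,\chi(\omega_X)$ for $n$-folds of maximal Albanese dimension.
- In 2020, M. A. Barja, R. Pardini and L. Stoppino [BPS, Corollary 6.12] raised the constant to $\frac52\,n!$ for birational Albanese maps and $n\ge2$. They also asked about the sharp constant [BPS, Question 7.13].
- In 2026, J. Du and S. Ling [DL] proved Reid's conjecture for surfaces.

A smooth ample divisor $X$ in an abelian $(n+1)$-fold has $K_X^n=(n+1)!\,\chi(\omega_X)$. So in dimension $n$ the problem takes the following form.

**Conjecture 1.1.** Let $X$ be a smooth projective $n$-fold, and let $a\colon X\to A$ be a morphism to an abelian variety which is birational onto its image. Then $\operatorname{vol}(X)\ge (n+1)!\,\chi(\omega_X)$.

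For $n\ge3$, the best published general constant that we know is $\frac52\,n!$. The main difficulty comes from the divisors on the canonical model of $X$ which are contracted by $a$.

Let $Y$ be the normalization of $a(X)$. A point $y\in Y$ corresponds to an analytic branch of $a(X)$, and we write $\mu(y)$ for the multiplicity of this branch. If $a(X)$ is normal, then $\mu(y)$ is the usual multiplicity. Our main result is the following.

**Theorem 1.2.** *Let $a\colon X\to A$ be as in Conjecture 1.1. Assume that $\mu(y)\le2$ at every point $y$ at which $Y$ does not have canonical singularities. Then*
$$\operatorname{vol}(X)\ge (n+1)!\,\chi(\omega_X).$$

For a line bundle $L$ on $X$, put $h^0_a(L)=\min\{h^0(L\otimes a^*\alpha):\alpha\in\operatorname{Pic}^0(A)\}$. The same proof gives a sharp inequality of Clifford type.

**Theorem 1.3.** *Let $a\colon X\to A$ be as in Conjecture 1.1, and assume that $\mu(y)\le 2$ for all $y\in Y$. Then every line bundle $L$ with $h^0(K_X-L)>0$ satisfies*
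$$\operatorname{vol}(L)\ge (n+1)!\,h^0_a(L).$$

**Remark 1.4.** Smooth ample divisors show that both inequalities are optimal.

The double points need be neither isolated nor log canonical. For example, let $\Theta$ be very ample on an abelian $(n+1)$-fold, and let $2\le c\le n$ and $k>c$. For general $s_0\in H^0(k\Theta)$ and $s_1,\dots,s_c\in H^0(\Theta)$, the divisor
$$s_0^2+s_1^{2k}+\dots+s_c^{2k}=0$$
is normal. Its singular locus has dimension $n-c$ and consists of double points which are not log canonical.

We do not settle Conjecture 1.1 in full. For $n\ge 3$, non-canonical points of multiplicity at least three are beyond our method (see Remark 3.6).

We will order the sheets of a general projection $Y\to\mathbb P^n$ and filter the canonical forms according to this order. Ordered pairs of sheets, and the divisors along which they meet, are used for surfaces in [DL], together with Noether's formula. We use all the sheets, and we count sections by Frobenius pull-back, a device used for slope inequalities in [YZ]. The symmetry argument follows the uniform position method of Castelnuovo and Harris. The last step is Pardini's covering trick [Pa].

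## 2. Notations and the set up

Let $X$ be a smooth projective $n$-fold with a morphism to $\mathbb P^r$ which is birational onto a subvariety of degree $d\ge2$. Let $\rho\colon X\to Y$ be the induced morphism to the normalization of this subvariety, and define $\mu$ as above. A general linear projection gives a finite morphism $f\colon Y\to\mathbb P^n$ of degree $d$. Put $\pi=f\circ\rho$ and $H=\pi^*\mathcal O(1)$. The zero divisor $R$ of the Jacobian of $\pi$ satisfies
$$R\sim K_X+(n+1)H. \tag{2.1}$$

**Definition 2.1.** The *local degree* $e(y)$ at $y\in Y$ is the number of points of a nearby general fibre of $f$ which lie close to $y$. For a prime divisor $W\subset X$, we write $e(W)$ for the local degree at a general point of $\rho(W)$.

**Lemma 2.2.** *Fix $y_1,\dots,y_k\in Y$. A general projection has monodromy group $S_d$ and satisfies $e(y_i)=\mu(y_i)$ for all $i$.*

*Proof.* Over a general line, the projection is a general pencil of hyperplanes on a general curve section. By Zariski's theorem on fundamental groups, this pencil has the same monodromy as the family of all hyperplane sections of the curve. That group is $S_d$ [ACGH, Chapter III, §1].

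The fibre through the image of $y_i$ is a general linear space of codimension $n$ through that point. It meets the tangent cone of the branch only at the vertex, so the local degree is the multiplicity. ∎

Fix such a projection. The orderings of the general fibres of $\pi$ form an irreducible variety. Choose a smooth projective model $Z$ of it on which the tautological maps $p_1,\dots,p_d$ to $X$ are morphisms. For every $i$ we have
$$Z\xrightarrow{\ p_i\ }X\xrightarrow{\ \rho\ }Y\xrightarrow{\ f\ }\mathbb P^n .$$
The composite $g$ does not depend on $i$. We have $\deg g=d!$ and $\deg p_i=(d-1)!$, and $S_d$ acts on $\mathbb C(Z)$.

By continuity,

(2.2) for every $z\in Z$, each point $y\in f^{-1}(g(z))$ occurs exactly $e(y)$ times among $\rho p_1(z),\dots,\rho p_d(z)$.

In particular $\{y: e(y)\ge3\}$ is Zariski closed. Hence $e(W)\le2$ as soon as $\rho(W)$ contains one point of local degree at most two.

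Now suppose that we are given a decomposition
$$K_X\sim_{\mathbb Q}M+N, \tag{2.3}$$
where $M$ is a nef $\mathbb Q$-divisor and $N$ is an effective $\mathbb Q$-divisor. Put
$$P=M+(n+1)H,\qquad P_j=p_j^*P,\qquad \mathcal E=\pi_*\mathcal O_X(R-\lceil N\rceil).$$
Then $P$ is nef and big, and $P\sim_{\mathbb Q}R-N$ by (2.1). The sheaf $\mathcal E$ is torsion free of rank $d$, and we regard its sections as rational functions on $X$. Also
$$h^0(X,K_X-\lceil N\rceil)=h^0(\mathcal E(-n-1))\le h^0(\mathcal E(-n)). \tag{2.4}$$

Let $\mathcal F\subset\mathbb C(Z)^{\oplus d}$ be the image of $g^*\mathcal E$ under $u\mapsto(p_1^*u,\dots,p_d^*u)$. It is the quotient of $g^*\mathcal E$ by its torsion. Let $\mathcal F_j\subset\mathcal F$ consist of the sections $(u_1,\dots,u_d)$ with $u_{j+1}=\dots=u_d=0$.

**Lemma 2.3.** *After blowing up $Z$, the sheaf $\mathcal F$ is locally free, the $\mathcal F_j$ are subbundles, and the $j$-th coordinate identifies $\mathcal F_j/\mathcal F_{j-1}$ with $\mathcal O_Z(L_j)\subset\mathbb C(Z)$ for a divisor $L_j$.*

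*Proof.* Write $\mathcal E$ as a quotient of a sum of copies of one line bundle, and resolve the resulting rational map from $Z$ to a Grassmannian. Then $\mathcal F$ is locally free, and further blow-ups replace it by its pull-back. The saturated subsheaves $\mathcal F_j$ define a rational section of the flag bundle of $\mathcal F$. Resolving this section makes them subbundles. ∎

We fix such a model $Z$. For $i\ne j$ and a prime divisor $\Gamma\subset Z$, let $\delta_{ij}(\Gamma)$ be the order along $\Gamma$ of the pull-back of the ideal of the diagonal under $(\rho p_i,\rho p_j)\colon Z\to Y\times Y$. This is a non-negative integer. It is positive exactly when $\rho p_i=\rho p_j$ on $\Gamma$.

We shall use two known results.

- If $a\colon X\to A$ is generically finite onto its image, then $h^0_a(K_X)=\chi(\omega_X)$. This follows from the generic vanishing theorem ([GL], see also [EL]).
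- On a projective $n$-fold over an uncountable algebraically closed field of any characteristic, the volume is a continuous function of the numerical class, and
$$\operatorname{vol}(D+D')^{1/n}\ge\operatorname{vol}(D)^{1/n}+\operatorname{vol}(D')^{1/n} \tag{2.5}$$
for big classes $D$ and $D'$ [LM, §4].

## 3. Proof of Theorems 1.2 and 1.3

Up to Proposition 3.5 we keep the notation of Section 2. We first bound the sections of $\mathcal E$ in terms of the degrees of the $L_j$. It is important that each $L_j$ is measured with its own polarization $P_j$.

**Lemma 3.1.** *Let $s_1,\dots,s_d\ge0$ satisfy $(L_j\cdot P_j^{n-1})\le s_jP_j^n$. Then*
$$n!\,d!\;h^0(\mathcal E(-n))\le\sum_{j=1}^d s_j^n\,P_j^n .$$

*Proof.* After increasing the $s_j$ slightly, the hypothesis persists under small perturbations of the $P_j$. By continuity we may therefore assume that the $P_j$ are ample. Put $H_Z=g^*\mathcal O(1)$. Choose $c>0$ and $d!$ sections of $cH_Z$ which are linearly independent over the function field of $\mathbb P^n$.

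Spread out all these data, and specialize to an uncountable algebraically closed field of characteristic $p>0$. A general specialization preserves the following:

- the smoothness and irreducibility of $Z$, and the independence of the chosen sections;
- the torsion freeness of $\mathcal E$, and the generic isomorphism $g^*\mathcal E\to\mathcal F$;
- the flag of subbundles, the ampleness of the $P_j$, and all intersection numbers.

Moreover $h^0(\mathcal E(-n))$ does not drop. So it suffices to prove the inequality in characteristic $p$.

Let $q$ be a power of $p$, and let $F$ denote the corresponding power of the absolute Frobenius. In affine coordinates on $\mathbb P^n$, the monomials $x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ with $0\le\alpha_i<q$ are sections of $\mathcal O(nq)$. They form a basis of the function field over its subfield of $q$-th powers. Hence they give an injection $\mathcal O^{\oplus q^n}\to (F_*\mathcal O)(n)$. Since $\mathcal E$ is torsion free, tensoring with $\mathcal E(-n)$ gives an injection $\mathcal E(-n)^{\oplus q^n}\to F_*F^*\mathcal E$. Thus
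$$q^n\,h^0(\mathcal E(-n))\le h^0(F^*\mathcal E).$$

The chosen sections of $cH_Z$ define a homomorphism
$$(F^*\mathcal E)^{\oplus d!}\longrightarrow g_*\big((F^*\mathcal F)(cH_Z)\big)$$
which is injective at the generic point. Its source is torsion free because $F$ is flat, so it is injective. The bundle $F^*\mathcal F$ is filtered with quotients $\mathcal O_Z(qL_j)$. Therefore
$$d!\,q^n\,h^0(\mathcal E(-n))\le\sum_j h^0(qL_j+cH_Z)\le\sum_j h^0(qL_j)+O(q^{n-1}).$$
Letting $q\to\infty$, we get $n!\,d!\,h^0(\mathcal E(-n))\le\sum_j\operatorname{vol}(L_j)$.

It remains to show that $\operatorname{vol}(L_j)\le s_j^nP_j^n$, and we may assume that $L_j$ is big. For small $t>0$ the class $P_j+tL_j$ is ample, so (2.5) gives
$$\big((P_j+tL_j)^n\big)^{1/n}\ge (P_j^n)^{1/n}+t\operatorname{vol}(L_j)^{1/n}.$$
Differentiating at $t=0$, we obtain
$$\operatorname{vol}(L_j)^{1/n}\le (L_j\cdot P_j^{n-1})\,(P_j^n)^{\frac1n-1}\le s_j\,(P_j^n)^{1/n}.\qquad∎$$

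Next we bound the coefficients of $L_j$.

**Lemma 3.2.** *For every prime divisor $\Gamma\subset Z$,*
$$\operatorname{ord}_\Gamma L_j\le\min\Big\{\operatorname{ord}_\Gamma p_j^*(R-N),\ \sum_{i<j}\delta_{ij}(\Gamma)\Big\}.$$

*Proof.* The first bound holds because the $j$-th coordinate of any section of $\mathcal F$ has poles bounded by $p_j^*(R-N)$.

For the second, choose an affine open set $U\subset\mathbb P^n$ containing the image of the generic point of $\Gamma$. Let $B$ be the coordinate ring of $f^{-1}(U)$. Put $\mathcal O=\mathcal O_{Z,\Gamma}$, and let $\Lambda$ be the stalk of $\mathcal F$ at the generic point of $\Gamma$. This $\mathcal O$-module has two properties.

(a) It is stable under coordinatewise multiplication by $(p_1^*b,\dots,p_d^*b)$ for $b\in B$. Indeed, $\mathcal E(U)$ is a $B$-module.

(b) The sum of the coordinates of any element of $\Lambda$ lies in $\mathcal O$. Indeed, along each prime divisor of $f^{-1}(U)$, the pole of a section $u\in\mathcal E(U)$ is bounded by the ramification divisor of $f$. So $\operatorname{tr}(u)$ is regular in codimension one, and hence on $U$. Finally $\sum_i p_i^*u=g^*\operatorname{tr}(u)$.

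For each $i<j$, choose $b_i\in B$ with $\operatorname{ord}_\Gamma(p_j^*b_i-p_i^*b_i)=\delta_{ij}(\Gamma)$. Since $p_i^*b_i\in\mathcal O$, property (a) shows that $\Lambda$ is stable under multiplication by
$$(p_1^*b_i-p_i^*b_i,\ \dots,\ p_d^*b_i-p_i^*b_i).$$
This operator kills the $i$-th coordinate. Apply all these operators to an element $(u_1,\dots,u_j,0,\dots,0)\in\Lambda$. Only the $j$-th coordinate survives, so (b) gives
$$u_j\prod_{i<j}(p_j^*b_i-p_i^*b_i)\in\mathcal O.$$
Thus $\operatorname{ord}_\Gamma u_j\ge-\sum_{i<j}\delta_{ij}(\Gamma)$. ∎

**Definition 3.3.** A prime divisor $W\subset X$ is *simple* if it satisfies at least one of the following conditions:

1. $e(W)\le2$;
2. $\rho(W)$ is a divisor and $W\not\subset\operatorname{Supp}N$.

**Lemma 3.4.** *Assume that every prime divisor $W\subset X$ with $(P^{n-1}\cdot W)>0$ is simple. Then*
$$(L_j\cdot P_j^{n-1})\le\frac{j-1}{d-1}\,P_j^n\qquad\text{for }1\le j\le d.$$

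*Proof.* Fix $j$, and let $\mathcal S$ be the set of prime divisors $\Gamma\subset Z$ with $(P_j^{n-1}\cdot\Gamma)>0$. All other prime divisors have degree zero, since $P_j$ is nef. For $\Gamma\in\mathcal S$, the projection formula shows that $W=p_j(\Gamma)$ is a divisor with $(P^{n-1}\cdot W)>0$. So $W$ is simple.

Put $r(\Gamma)=\operatorname{ord}_\Gamma p_j^*(R-N)$. For $i\ne j$, define
$$r_i(\Gamma)=\begin{cases}\min\{\delta_{ij}(\Gamma),\,r(\Gamma)\}&\text{if } r(\Gamma)\ge0,\\[2pt] r(\Gamma)/(d-1)&\text{if } r(\Gamma)<0.\end{cases}$$
We claim that
$$\operatorname{ord}_\Gamma L_j\le\sum_{i<j}r_i(\Gamma)\qquad\text{and}\qquad\sum_{i\ne j}r_i(\Gamma)\le r(\Gamma). \tag{3.1}$$

**Case 1.** $r(\Gamma)<0$.

The second inequality is an equality. The first follows from Lemma 3.2, because $r(\Gamma)\le\frac{j-1}{d-1}\,r(\Gamma)$.

**Case 2.** $r(\Gamma)\ge0$ and $e(W)\le2$.

Applying (2.2) at a general point of $\Gamma$, we see that $\delta_{ij}(\Gamma)>0$ for at most one index $i\ne j$. This gives the second inequality. It also gives
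$$\sum_{i<j}r_i(\Gamma)=\min\Big\{r(\Gamma),\ \sum_{i<j}\delta_{ij}(\Gamma)\Big\},$$
so the first inequality is Lemma 3.2. Here $W$ may be contracted by $\rho$, and $r(\Gamma)$ may be arbitrarily large.

**Case 3.** $\rho(W)$ is a divisor and $W\not\subset\operatorname{Supp}N$.

Let $z\in\Gamma$ be general, and put $y=\rho p_j(z)$ and $e=e(W)$. Near $y$, the morphism $\rho$ is an isomorphism. In suitable analytic coordinates we have $f(t,x)=(t^e,x)$ and $W=\{t=0\}$. Hence $r(\Gamma)=(e-1)\operatorname{ord}_\Gamma p_j^*t$.

By (2.2), exactly $e-1$ indices $i\ne j$ satisfy $\rho p_i(z)=y$. For each of them, $p_i^*x=p_j^*x$ and $p_i^*t=\zeta_i\,p_j^*t$ near $z$, where $\zeta_i\neq1$ is an $e$-th root of unity. So $\delta_{ij}(\Gamma)=\operatorname{ord}_\Gamma p_j^*t$ for these indices, while $\delta_{ij}(\Gamma)=0$ for the others. Therefore $\sum_{i\ne j}\delta_{ij}(\Gamma)=r(\Gamma)$ and $r_i(\Gamma)=\delta_{ij}(\Gamma)$. Again (3.1) follows from Lemma 3.2.

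This proves the claim. Now consider the finite sums
$$c_i=\sum_{\Gamma\in\mathcal S}r_i(\Gamma)\,(P_j^{n-1}\cdot\Gamma),\qquad i\ne j.$$
The prime divisors of $Z$ which $p_j$ maps onto a given prime divisor $W$ correspond to the extensions of $\operatorname{ord}_W$ from $p_j^*\mathbb C(X)$ to $\mathbb C(Z)$. So the stabilizer of $j$ in $S_d$ permutes $\mathcal S$, although it acts only birationally on $Z$. This action preserves $r(\Gamma)$ and $(P_j^{n-1}\cdot\Gamma)$, and it permutes the functions $\delta_{ij}$, $i\ne j$, transitively. Hence all the $c_i$ have a common value $c$. By (3.1),
$$(L_j\cdot P_j^{n-1})\le(j-1)c\qquad\text{and}\qquad(d-1)c\le\big(p_j^*(R-N)\cdot P_j^{n-1}\big)=P_j^n .$$
The lemma follows. ∎

**Proposition 3.5.** *Under the assumption of Lemma 3.4,*
$$n!\;h^0(K_X-\lceil N\rceil)\le\Big(\frac1{n+1}+\frac1d\Big)\big(M+(n+1)H\big)^n .$$

*Proof.* We have $P_j^n=(d-1)!\,P^n$. So (2.4), Lemma 3.1 and Lemma 3.4 give
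$$n!\;h^0(K_X-\lceil N\rceil)\le\frac{P^n}{d}\sum_{k=0}^{d-1}\Big(\frac k{d-1}\Big)^n .$$
The last term of the sum is $1$. The other terms add up to at most $(d-1)\int_0^1s^n\,ds=\frac{d-1}{n+1}$. ∎

We now remove the terms $1/d$ and $(n+1)H$ by passing to étale covers.

*Proof of Theorems 1.2 and 1.3.* For Theorem 1.2 put $L=K_X$, so that $h^0_a(L)=\chi(\omega_X)$. In both theorems we may assume that $h^0_a(L)>0$. Then $\chi(\omega_X)>0$, so $X$ is of general type by [Ba, Zh].

Let $A'$ be the dual of the image of $\operatorname{Pic}^0(A)\to\operatorname{Pic}^0(X)$. Up to a translation, $a$ factors through the finite unramified homomorphism $A'\to A$. Replacing $A$ by $A'$ changes none of $Y$, $\mu$ and $h^0_a$. So we may assume that $\operatorname{Pic}^0(A)\to\operatorname{Pic}^0(X)$ is injective. Put $\gamma=\dim A$. Since $X$ is not birational to an abelian variety, $\gamma>n$.

For $m\ge2$, let $a_m\colon X_m\to A$ and $Y_m$ be the base changes of $a$ and $Y$ under multiplication by $m$. Let $\tau\colon X_m\to X$ be the induced étale cover, of degree $m^{2\gamma}$. The sheaf $\tau_*\mathcal O_{X_m}$ is the sum of the bundles $a^*\alpha$ over the $m$-torsion points $\alpha\in\operatorname{Pic}^0(A)$. Hence $X_m$ is connected, and
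$$h^0(\tau^*L)\ge m^{2\gamma}\,h^0_a(L). \tag{3.2}$$
The morphism $a_m$ is birational onto its image, whose normalization is $Y_m$. The hypotheses on the singularities are étale local, so they hold for $Y_m$.

Fix a very ample divisor $\Theta$ on $A$, and put $H_m=a_m^*\Theta$. Then $\tau^*a^*\Theta\equiv m^2H_m$. So in the embedding by $|\Theta|$, the image of $X_m$ has degree
$$d_m=H_m^n=m^{2\gamma-2n}(a^*\Theta)^n,$$
which tends to infinity with $m$.

We next choose a smooth birational model $X'\to X_m$, a decomposition (2.3) on $X'$ and a projection, so that Proposition 3.5 applies and
$$h^0(K_{X'}-\lceil N\rceil)=h^0(\tau^*L),\qquad P^n\le\operatorname{vol}\big(\tau^*L+(n+1)H_m\big). \tag{3.3}$$

**Case 1.** The situation of Theorem 1.2.

Let $X_c$ be the canonical model of $X_m$, which exists by [BCHM]. Choose $X'$ with a morphism $\phi\colon X'\to X_c$, and put $M=\phi^*K_{X_c}$ and $N=K_{X'}-M$. Then $N$ is effective and $\phi$-exceptional. The divisor of every nonzero regular canonical form is at least $N$, so (3.3) holds.

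Since $X_c$ has rational singularities, its map to $A$ is a morphism, and this morphism factors through $Y_m$. As $K_{X_c}$ is ample, $X_c$ is the relative canonical model over $Y_m$. So $X_c\to Y_m$ is an isomorphism over the open set where $Y_m$ has canonical singularities.

Let $W\subset X'$ be a prime divisor with $(P^{n-1}\cdot W)>0$. The class $P$ is pulled back from $X_c$ and does not depend on the projection. So $W$ is not $\phi$-exceptional, and $W\not\subset\operatorname{Supp}N$. If $\rho(W)$ is a divisor, then $W$ is simple. Otherwise $\rho(W)$ lies in the non-canonical locus of $Y_m$, where $\mu\le2$. There are only finitely many $W$ of this second kind. Choose a point on each of their images and apply Lemma 2.2. For the resulting projection they all have $e(W)\le2$.

**Case 2.** The situation of Theorem 1.3.

Choose $X'$ so that the movable part $M$ of the pull-back of $|\tau^*L|$ is base point free. Since $h^0(K_X-L)>0$, we can write $K_{X'}\sim M+N$ with $N$ an effective integral divisor. Then (3.3) holds.

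Only finitely many prime divisors are contracted by $\rho$ or contained in $\operatorname{Supp}N$. Choose a point on each of their images and apply Lemma 2.2. Since $\mu\le2$ everywhere, all prime divisors of $X'$ are then simple.

In both cases, (3.2), (3.3) and Proposition 3.5 yield
$$n!\,m^{2\gamma}h^0_a(L)\le\Big(\frac1{n+1}+\frac1{d_m}\Big)\,m^{2\gamma}\operatorname{vol}\Big(L+\frac{n+1}{m^2}\,a^*\Theta\Big).$$
Divide by $m^{2\gamma}$ and let $m\to\infty$. By the continuity of the volume, $(n+1)!\,h^0_a(L)\le\operatorname{vol}(L)$. ∎

**Remark 3.6.** The proof of Theorem 1.2 uses only the following weaker hypothesis: for every divisor on the canonical model which is contracted in $Y$, its image contains a point with $\mu\le2$.

The argument stops at Case 2 of Lemma 3.4. Suppose that two other sheets meet the $j$-th sheet along the image of a contracted divisor. Then the bound of Lemma 3.2 can allow the full pole as soon as either of them precedes $j$, and we no longer obtain (3.1).
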